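# Ratcheting and sharp asymptotics for critical non-intersecting lattice paths on a torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kenyon and Wilson found the leading order of $\log Z$ for monotone non-intersecting loops near the critical point, on tori whose shape is close to a fixed rational $p/q$. We find $Z$ itself, up to a factor $1+o(1)$, for all denominators $q=o(n^{1/3})$. At the critical point we do so uniformly over all bounded aspect ratios. We prove their ratcheting conjecture and a local limit theorem, and show that the two degenerate cases in their main theorem never occur. We also obtain the limit of $Z$ on Fibonacci tori and the profile of the secondary spikes.

## 1. Introduction and results

A configuration is a set of vertex-disjoint north-east loops on $\mathbb Z^2/(m\mathbb Z\times n\mathbb Z)$. Its weight is $b^{N_b}c^{N_c}$, where $N_b$ and $N_c$ count east and north steps. The total weight is $Z$, and probabilities are proportional to weights. This is the honeycomb dimer model, with critical point $b+c=1$.

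### 1.1 Parameters

For coprime $p,q\ge1$ put $V=mn$, $P=pm$, $Q=qn$, $T=P+Q$, and
$$
M=\frac{V}{\pi\sqrt{2PQT}},\quad \kappa=\sqrt{\frac{2Q}{PT}},\quad
\alpha=\frac1\kappa\log\frac{bT}{P},\quad
\gamma=P\log\frac{bT}P+Q\log\frac{cT}Q .
$$
Throughout, $n\to\infty$, $m\asymp n$, and $b,c,P/T$ stay in a compact subset of $(0,1)$. All parameters may depend on $n$. Constants $C$ depend only on the assumed bounds. Note that $M\asymp(n/q^3)^{1/2}$ and $M\le C\sqrt T$.

Choose integers $p',q'$ with $p'q-pq'=1$ and $0\le q'<q$. Put $P'=p'm$, $Q'=q'n$ and $\tau=q'/q$. The homology class of a configuration is the pair of integers $(K,R)$ given by
$$(N_b,N_c)=K(P,Q)+R(P',Q').$$
Thus $N_c=Q(K+\tau R)$. We call $R$ the *ratchet number*. If $R=0$, every loop winds $(p,q)$ times. In general, after following a loop for $T$ steps one is $|R|$ strands away from the starting point (§2). Let $Z_r$ be the total weight of the configurations with $R=r$.

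### 1.2 Previous results

Kenyon and Wilson [KW, Theorem 2] fix $p$, $q$, the number $L=Q\log\frac c{1-b}$ (their $\log A^q$), and a parameter equal to $\alpha+o(1)$. Then $\gamma=L-\alpha^2+o(1)$. They prove
$$
\log Z=M\mathcal F+o(M),\qquad \mathcal F=\max_\pm \mathcal I_\pm,\qquad
\mathcal I_\pm=\int_{\mathbb R}\log\big|1\pm e^{L+2i\alpha x-x^2}\big|\,dx .
$$
They also prove that $N_c$ is asymptotically Gaussian, with three exceptions:

1. $\mathcal I_+=\mathcal I_-$, where a mixture of Gaussians is stated and the proof is omitted;
2. the dominant integrand has a singularity;
3. the limiting variance vanishes.

They determine the homology class only modulo 2. They conjecture that exceptions 2 and 3 never occur, that the nonanalytic points of $\mathcal F$ count the ratchet number, and that $\mathcal F>\frac43L^{3/2}$ for $L>0$. They leave irrational shapes open and predict $Z\approx2.1$ for Fibonacci tori.

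Hammond and Kenyon [HK] take $b=c=\frac12$ and show that $Z=\mathbb E\,2^{\#\text{cycles}}$ for a uniformly random north-east map of the torus. In particular $Z\ge2$. For that random map, without the weight $2^{\#\text{cycles}}$, they find the orders of magnitude of the number and length of cycles. Their results include the length $n^{4/3}$ for typical shapes and a qualitative explanation of the secondary spikes seen in [KW].

Asymptotics of $Z$ up to $1+o(1)$, and the law of the homology class, are known inside the liquid phase [BT, KSW]. Those results do not cover the transition $b+c=1$.

### 1.3 Resonant tori

Let $\ell(t)=1/(2+2\cosh t)$. For $r\in\mathbb Z$ and $|\operatorname{Im}w|<\pi$ define, using principal powers,
$$
G_r(w)=\frac43\int_{\mathbb R}\operatorname{Re}\big[(t+i\pi|r|)^{3/2}\big]\,\ell(t-w)\,dt .
$$
Put
$$
F_r(\alpha,\gamma)=G_r(\gamma)+2\pi r\alpha,\qquad
\beta_r(\gamma)=\frac{G_r(\gamma)-G_{r+1}(\gamma)}{2\pi},\qquad
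\alpha_1=\alpha-\frac{\kappa\gamma(T+P)}{6Q}.
$$
We shall see that $G_r''>0$ on $\mathbb R$ and that $\beta_r$ is strictly increasing in $r$.

**Theorem 1.** Suppose that $\alpha,\gamma$ are bounded and $M\to\infty$, that is, $q=o(n^{1/3})$. Fix $r\in\mathbb Z$.

(a) We have
$$Z_r=(1+o(1))\,e^{MF_r(\alpha_1,\gamma)},\qquad Z=(1+o(1))\sum_{j\in\mathbb Z}e^{MF_j(\alpha_1,\gamma)}.$$

(b) If $(\alpha,\gamma)$ converges to a point where $\beta_{r-1}<\alpha<\beta_r$, then $\mathbb P(R\ne r)\le e^{-M/C}$ for large $n$. If $\alpha_1=\beta_r(\gamma)+x/M$ with $x$ bounded, then $\mathbb P(R\in\{r,r+1\})\to1$ and $\mathbb P(R=r+1)=(1+e^{-2\pi x})^{-1}+o(1)$.

(c) Put $\mu=MG_r'(\gamma)$ and $\varsigma^2=MG_r''(\gamma)$. Uniformly in $k\in\mathbb Z$,
$$\varsigma\,\mathbb P(K=k\mid R=r)=(2\pi)^{-1/2}e^{-(k-\mu)^2/2\varsigma^2}+o(1).$$
All conditional moments of $(K-\mu)/\varsigma$ converge to the Gaussian ones.

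(d) Given $R=0$, there are $K$ loops. Given $R=r\neq0$, the number of loops converges in law to $\gcd(U,r)$, with $U$ uniform modulo $|r|$.

So the number of loops drops from order $M$ to one at the first threshold. The next theorem describes the phase diagram in the coordinates of [KW].

**Theorem 2.** Fix $L\in\mathbb R$. Let $\alpha\ge0$ and $\gamma=L-\alpha^2$.

(a) $\mathcal F=\max_rF_r(\alpha,\gamma)$, and the dominant signs are the $(-1)^r$ with $r$ maximizing. For such a sign, $1\pm e^{L+2i\alpha x-x^2}$ has no real zero, and the variance integral is $\partial_L^2\mathcal I_\pm=G_r''(\gamma)>0$. Thus exceptions 2 and 3 never occur.

(b) If $L\le0$, the only maximizer is $r=0$. If $L>0$, then $\alpha\mapsto\mathcal F$ has exactly one nonanalytic point in each interval $\pi r<2\alpha\sqrt L<\pi(r+1)$, $r\ge0$, and no others. Away from these points the maximizer is unique, and equals the number of nonanalytic points in $(0,\alpha)$.

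(c) If $L>0$, then $\mathcal F>\frac43L^{3/2}$.

Theorems 1(b) and 2(b) together prove the ratcheting conjecture.

### 1.4 All aspect ratios at the critical point

Let $b+c=1$. Call $(p,q)$ *admissible* if $(1+|\alpha|)^3\le CM$.

Every large torus has an admissible pair. Indeed, Dirichlet's theorem gives coprime $p,q$ with $q\le n^{1/3}$ and $|q\frac{nb}{mc}-p|\le n^{-1/3}$. Then $1+|\alpha|=O(n^{1/6}q^{-1/2})=O(M^{1/3})$.

Put $\alpha_2=\frac\kappa2(Qb/c-P)$ and $\omega_j=\sqrt{\alpha_2^2+\pi ij}$. For signs $\sigma,\sigma'$ define
$$
\Delta_{\sigma\sigma'}=e^{-\sqrt\pi M\operatorname{Li}_{3/2}(\sigma e^\gamma)}
\prod_{\substack{j\in\mathbb Z\\(-1)^j=\sigma}}\ \prod_\pm\Big|1-\sigma' e^{-2\pi M(\omega_j\mp\alpha_2)\pm\pi ij\tau}\Big| .
$$

**Theorem 3.** For $b+c=1$ and admissible $(p,q)$, uniformly,
$$Z=\tfrac12(1+o(1))\,(\Delta_{+-}+\Delta_{-+}+\Delta_{--}),\qquad
\log Z=-\sqrt\pi M\operatorname{Li}_{3/2}(-e^\gamma)+O(1).$$

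**Corollary 4.** Let $b+c=1$, and suppose that $M$, $1/M$ and $\alpha$ are bounded. Then $2\le Z\le C$, and every exponential moment of the number of loops is bounded. With probability tending to 1 as $B\to\infty$, uniformly in large $n$, all loops have length in $[n^{4/3}/B,\,Bn^{4/3}]$.

This applies when $b=c=\frac12$ and $(m,n)=(f_N,f_{N+1})$ are Fibonacci numbers. Let $g=(1+\sqrt5)/2$. Along $N\equiv \iota \pmod 3$, with $\iota\in\{0,1,2\}$, the partition function converges to $\frac12(\Delta_{+-}+\Delta_{-+}+\Delta_{--})$ evaluated at
$$2\pi M=\sqrt5\,g^{(\iota-1)/2},\qquad \alpha_2=\tfrac12g^{(\iota-1)/2},\qquad\gamma=-\alpha_2^2,\qquad\tau=1/g.$$

The orders of magnitude here parallel those of [HK] for the random map. The limit formula is new. Truncating its products numerically gives about $2.1$ in all three cases, as predicted in [KW].

**Theorem 5 (secondary spikes).** Let $b+c=1$ and fix $p,q$. Suppose $\alpha\to\infty$ with $\alpha\le M^{1/4}$, and put $\theta=\sqrt\pi Me^\gamma$. Then
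$$\mathbb E N_c=(1+o(1))\,Q\left(\theta+\frac{\pi M}{\alpha(1+e^{2\theta})}\right).$$
If $\theta$ is bounded, then $Z=2\cosh\theta+o(1)$.

Here $\gamma\sim-\alpha^2$. So $\mathbb EN_c/Q$ first falls to order $\log M$, and then rises to a second peak of height $\sim\pi M/(2\sqrt{\log M})$ at $\alpha\sim\sqrt{\log M}$.

**Method.** We factor Kasteleyn's determinant in the variable conjugate to $R$. The averaging used for this is the Ronkin-function idea of [KOS]. The roots that appear solve the same equation as the Bethe roots of the exclusion process on a ring [DL, BL]. The integrals $\mathcal I_\pm$ were evaluated by contour deformation in [KW]. We use a different contour, which gives a positive kernel and hence the required inequalities.

## 2. An exact factorization

Disjoint monotone loops all have the same primitive homology class. The number of loops is therefore $d=\gcd(K,R)$, and $(-1)^d=(-1)^{K+R+KR}$.

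Suppose $d\geq1$, and let $v_0$ be the displacement of one loop. The loops lift to an ordered family of strands in $\mathbb Z^2$. The infinite cyclic group $(m\mathbb Z\times n\mathbb Z)/\mathbb Zv_0$ acts freely on the strands, preserves their order, and has $d$ orbits. Translation by $(P,Q)$ thus shifts them by $d\,|\det(v_0,(P,Q))|/V=|R|$ places. This is the interpretation of $R$ given in §1.1.

We have $QN_b-PN_c=RV$ and $\kappa V/Q=2\pi M$. For fixed $m,n,p,q$, the weight of a configuration therefore depends on $(b,c)$ only through the factor
$$\exp\big(\gamma(K+\tau R)+2\pi M\alpha R\big).\tag{1}$$

Let $Z_r(\psi)=\sum_{R=r}b^{N_b}c^{N_c}e^{i\psi K}$, and define
$$D(\varphi,\eta)=\sum(-1)^db^{N_b}c^{N_c}e^{i\varphi K}\eta^R=\sum_r(-\eta)^rZ_r\big(\varphi+\pi(r+1)\big).\tag{2}$$
Put $\xi=b^Pc^Qe^{i\varphi}$. By *roots* we mean the $T$ solutions of $s^P(1-s)^Q=\xi$, counted with multiplicity. For a root $s$ put
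$$\eta_s=(s/b)^{P'}\big((1-s)/c\big)^{Q'},\qquad\text{so that}\qquad|\eta_s|=(|s|/b)^{V/Q}.$$

**Lemma 6.** For a constant $\chi$ of modulus one, independent of $\eta$,
$$D(\varphi,\eta)=\chi e^{J}\eta^\nu\prod_{|s|<b}(1-\eta_s/\eta)\prod_{|s|\ge b}(1-\eta/\eta_s),$$
where $\nu=\#\{s:|s|<b\}-P$ and
$$J=\frac VQ\ \operatorname*{mean}_{|z|=b}\ \log\left|1-\frac{\xi}{z^P(1-z)^Q}\right|.$$

*Proof.* Consider the system
$$z_1^Pz_2^Q=\xi,\qquad z_1^{P'}z_2^{Q'}=b^{P'}c^{Q'}\eta .$$
It has $V$ solutions, which differ by multiplying $z_1$ and $z_2$ by $m$-th and $n$-th roots of unity. Let $S_1,S_2$ be the two shift operators on the torus. The cycle expansion of the determinant gives $D=\det(1-z_1S_1-z_2S_2)$ for any solution. Fourier diagonalization then gives $D=\prod(1-z_1-z_2)$, the product being over all solutions.

Fix $t>0$. As $\eta$ runs over the circle $|\eta|=(t/b)^{V/Q}$, the solutions sweep out $\{z_1^Pz_2^Q=\xi,\ |z_1|=t\}$, a coset of a compact group. Its maps to $\eta$ and to $z_1$ are $V$-to-one and $Q$-to-one, and both send Haar measure to uniform measure. Multiplying over the $Q$ values of $z_2$, we find that the mean of $\log|D|$ on the circle is
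$$\frac VQ\operatorname*{mean}_{|z|=t}\log\big|(1-z)^Q-\xi z^{-P}\big|=\frac VQ\Big(\sum_s\log\max(t,|s|)-P\log t\Big).$$
By Jensen's formula, the lowest power in $D$ is $\eta^{-P}$, and the moduli of its nonzero zeros are the $|\eta_s|$, with multiplicity.

Each $\eta_s$ is a zero of $D$: take $(z_1,z_2)=(s,1-s)$. The modulus of a root determines $|1-s|$, and hence determines the root up to conjugation. For nonreal $\xi$ the roots are simple and no two are conjugate, so their moduli are distinct. Hence $D=\text{const}\cdot\eta^{-P}\prod_s(\eta-\eta_s)$. This extends to real $\xi$ by continuity. The mean at $t=b$ equals $J$, which fixes the modulus of the constant. ∎

Write $\|\cdot\|$ for the sum of the absolute values of the coefficients in $\eta$, and put $S=\sum_s\min(|\eta_s|,|\eta_s|^{-1})$. Lemma 6 and (2) give
$$\|D(\varphi,\cdot)-\chi e^J\eta^\nu\|\le e^J(e^S-1),\qquad e^J\le Z\le\|D(0,\cdot)\|+\|D(\pi,\cdot)\|.\tag{3}$$
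The bound $e^J\le Z$ holds because $|D|\le Z$ on $|\eta|=1$.

## 3. Locating the roots

Write $s=(P/T)e^{\kappa\zeta}$ with $|\operatorname{Im}\zeta|\le\pi/\kappa$. For a small constant $\varepsilon_0$ and $|\operatorname{Re}\zeta|\le\varepsilon_0/\kappa$, put
$$h(\zeta)=-P\kappa\zeta-Q\log\frac{1-s}{Q/T},\qquad \lambda(\zeta)=\frac{\xi}{s^P(1-s)^Q}=e^{\gamma+i\varphi+h(\zeta)}.$$
Differentiation gives $|h'(\zeta)|\le C|\zeta|$, $h''(\zeta)=2+O(\kappa|\zeta|)$ and
$$h(\zeta)=\zeta^2+\delta\zeta^3+O(|\zeta|^4/T),\qquad\delta=\frac{\kappa(T+P)}{3Q}.\tag{4}$$
For $\zeta=a+ix$ we have
$$h(a)-\operatorname{Re}h(a+ix)=\frac Q2\log\Big(1+\frac{4|s|\sin^2(\kappa x/2)}{(1-|s|)^2}\Big)\ge \frac{x^2}C.\tag{5}$$
In these coordinates,
$$J=M\int_{-\pi/\kappa}^{\pi/\kappa}\log|1-\lambda(\alpha+ix)|\,dx,\qquad|\eta_s|=e^{2\pi M(\operatorname{Re}\zeta-\alpha)}.$$
If $b+c=1$, then $\gamma=-h(\alpha)\le0$ and $\alpha_2=h'(\alpha)/2$.

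We work in two regimes, and in both of them $\kappa\alpha\to0$.

- **A:** $\alpha,\gamma$ are bounded and $M\ge1/C$.
- **B:** $b+c=1$ and $(p,q)$ is admissible.

Call $|\operatorname{Re}\zeta-\alpha|$ the *distance* of a root.

**Lemma 7.** In both regimes $S\le C$, and for every $U\geq 0$ the roots at distance at least $U/M$ contribute at most $Ce^{-U}$ to $S$.

In regime B, put $u_0=(1+|\alpha|)^{-3}/C$ with $C$ large. If $\varphi=\pi$, no root is within distance $u_0$. If $\varphi=0$ and $|\alpha|\ge1$, the only such root is the simple root $s=b$.

*Proof.* Take a line $\operatorname{Re}\zeta=a$ containing no root. By the argument principle, the number of roots to its left is $P+\nu(a)$, where $\nu(a)$ is the winding number of $\lambda$ around 1.

On this line $|\lambda|$ decreases with $|x|$. If $|\lambda|<1$ throughout, then $\nu(a)=0$. Otherwise $|\lambda|\ge1$ exactly on an interval $|x|\le x_0$, and $x_0^2\le C(\gamma+h(a))$ by (5). Count the signed crossings of the ray $(1,\infty)$. This shows that $|\nu(a)|$ is the number of multiples of $2\pi$ between $\varphi-\Theta$ and $\varphi+\Theta$, where
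$$\Theta=|\operatorname{Im}h(a+ix_0)|\le Cx_0(|a|+x_0).$$

Take $a=\alpha\pm u$ with $u\le\varepsilon_0/(2\kappa)$. In regime A we get $\Theta\le C(1+u^2)$. In regime B we have $\gamma+h(a)\le Cu(|\alpha|+u)$, so $\Theta\le Cu^{1/2}(|\alpha|+u)^{3/2}$. For larger $u$, there are only $T\le Cu^2$ roots in all. In both regimes, then, at most $C(1+U^2)$ roots lie within distance $U/M$. Summing $e^{-2\pi M\cdot\text{distance}}$ gives the first two claims.

In regime B with $u\le2u_0$ we have $\Theta<\pi$. If $\varphi=\pi$, this gives $\nu(\alpha\pm u)=0$. If $\varphi=0$, it gives $|\nu(\alpha\pm u)|\le1$. When $|\alpha|\ge1$, the line closer to the origin has $h(a)<h(\alpha)$, and so $\nu(a)=0$. Hence at most one root lies between the two lines, and $s=b$ is such a root. ∎

In regime A, (5) gives $J\le CM$. Therefore (3) gives
$$Z\le Ce^{CM}\qquad\text{in regime A.}\tag{6}$$

## 4. The limiting functions and the proof of Theorem 2

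For $s\ge0$ let
$$y_s=y_s(\gamma)=\operatorname{Im}\sqrt{\gamma+i\pi s}=\Big(\tfrac12\big(\sqrt{\gamma^2+\pi^2s^2}-\gamma\big)\Big)^{1/2}.$$
This increases strictly to infinity with $s$. Also let
$$I(w,a)=\int_{\mathbb R}\log\big|1-e^{w+(a+ix)^2}\big|\,dx .$$
This function is even in $a$. It is jointly continuous, since the logarithmic singularities are locally uniformly integrable.

**Lemma 8.** Let $r\ge0$, $\gamma\in\mathbb R$ and $|\psi|<\pi$.

(i) $G_r''(\gamma)>0$, and $\operatorname{Re}G_r(\gamma+i\psi)\le G_r(\gamma)-(1-\cos\psi)G_r''(\gamma)$.

(ii) Suppose $y_{r-1+|\psi|/\pi}\le a\le y_{r+1-|\psi|/\pi}$, the lower bound being read as $0$ when $r=0$. Then
$$I\big(\gamma+i\psi+i\pi(r+1),\,a\big)=\operatorname{Re}G_r(\gamma+i\psi)+2\pi ra .$$

*Proof.* (i) Let $\rho(t)=\operatorname{Re}(t+i\pi r)^{-1/2}$. It is nonnegative, and positive for $t>0$. Two integrations by parts give $G_r''(\gamma)=\int\rho(t)\ell(t-\gamma)\,dt>0$. In the same way,
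$$\operatorname{Re}G_r(\gamma+i\psi)-G_r(\gamma)=\int\rho(t)\log\frac{|1+e^{\gamma+i\psi-t}|}{1+e^{\gamma-t}}\,dt .$$
The logarithm equals $\frac12\log\big(1-2(1-\cos\psi)\ell(t-\gamma)\big)$, which is at most $-(1-\cos\psi)\ell(t-\gamma)$.

(ii) By continuity we may assume that both inequalities on $a$ are strict. Put $w=\gamma+i\psi$ and $f(z)=1+(-1)^re^{w-z^2}$. We must integrate $\log|f|$ along $z=x+ia$.

The zeros of $f$ satisfy $z^2=w+i\pi j$ with $j\equiv r+1\pmod2$. They have $|\operatorname{Im}z|=y_{|j+\psi/\pi|}$. Those in the strip $|\operatorname{Im}z|<a$ are exactly the $2r$ zeros with $|j|<r$. As $f'/f$ is odd, the argument principle gives $\int f'/f\,dz=-2\pi ir$ along our line. Integrating by parts,
$$\int\log|f|\,dx=-\operatorname{Re}\int(z-ia)\frac{f'}f\,dz=2\pi ra+\operatorname{Re}\int2z^2\Big(1-\frac1f\Big)dz.$$
Integrate by parts again and substitute $u=z^2$. The last integral becomes
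$$\frac43\int z^4\,\ell(z^2-w-i\pi r)\,dz=\frac23\int u^{3/2}\,\ell(u-w-i\pi r)\,du .$$
Here the contour is a parabola around the cut $[0,\infty)$, and the branch has $\operatorname{Im}u^{1/2}>0$.

The poles inside the parabola are exactly those with $|\operatorname{Im}u|<\pi r$. The integrand decays exponentially as $\operatorname{Re}u\to\pm\infty$. We may therefore deform the contour into the line $\operatorname{Im}u=-\pi r$, run leftwards, and the line $\operatorname{Im}u=\pi r$, run rightwards. For $r=0$ these are the two sides of the real axis. On the lower line our branch is minus the principal one. Since $\ell$ has period $2\pi i$, the result is
$$\frac23\int\big[(t+i\pi r)^{3/2}+(t-i\pi r)^{3/2}\big]\ell(t-w)\,dt=G_r(w).\qquad∎$$

If $\gamma\le0$ and $|a|\le\sqrt{-\gamma}$, expanding the logarithm gives $I(\gamma+i\varphi,a)=-\sqrt\pi\operatorname{Re}\operatorname{Li}_{3/2}(e^{\gamma+i\varphi})$. Taking $a=y_0=\sqrt{-\gamma}$ in Lemma 8 yields, for $\gamma\le0$,
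$$G_0(\gamma)=-\sqrt\pi\operatorname{Li}_{3/2}(-e^\gamma),\qquad
\beta_0(\gamma)=\sqrt{-\gamma}+\frac1{\sqrt\pi}\sum_{k\text{ odd}}\frac{e^{k\gamma}}{k^{3/2}}.\tag{7}$$

**Lemma 9.** For $r\ge0$ we have $y_r<\beta_r<y_{r+1}$. Moreover, $\gamma\mapsto\gamma+\beta_r(\gamma)^2$ is an increasing bijection from $\mathbb R$ to $(0,\infty)$.

*Proof.* Put $H=\pi(r+\frac12)$. In the integrals for $G_r(\gamma)$ and $G_{r+1}(\gamma)$, take the real part outside and shift $t$ by $i\pi/2$ and $-i\pi/2$ respectively. Now use $\ell(t+\frac{i\pi}2)-\ell(t-\frac{i\pi}2)=i\operatorname{sech}'t$ and integrate by parts. This gives
$$\beta_r(\gamma)=\mathbb E\,y_{r+1/2}(\gamma+X),\qquad X\text{ having density }\tfrac1\pi\operatorname{sech}x.\tag{8}$$
So $\beta_r$ is positive, strictly increasing in $r$, and decreasing in $\gamma$.

For $r\ge1$, Lemma 8(ii) applies at $\psi=0$, $a=y_r$ with both indices $r-1$ and $r+1$. Equating the two values gives $\beta_{r-1}+\beta_r=2y_r$, and hence $\beta_{r-1}<y_r<\beta_r$. The inequality $y_0<\beta_0$ follows from (7) if $\gamma\le0$, and from $y_0=0$ otherwise.

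These bounds show that $\gamma+\beta_r^2$ is positive, tends to $0$ at $-\infty$, and tends to $\infty$ at $+\infty$. It remains to prove that it is strictly increasing.

Write $\gamma=H\sinh u$, $\gamma+X=H\sinh U$ and $W=U-u$. Then $y_{r+1/2}(\gamma+X)=\sqrt{H/2}\,e^{-U/2}$. With $k(U)=e^U/(2\cosh U)$, differentiation of (8) gives
$$-2\beta_r'=\mathbb E\frac{e^{-U/2}}{\sqrt{2H}\cosh U},\qquad
-2\beta_r\beta_r'=\mathbb E\big[e^{-W/2}\big]\ \mathbb E\big[e^{W/2}(1-k(U))\big].\tag{9}$$
The derivative of $\gamma+\beta_r^2$ is positive when this product is less than 1.

*Case $r\ge1$.* By the AM–GM inequality it suffices to prove
$$\mathbb E\big[4\sinh^2(W/4)\big]<\mathbb E\big[e^{W/2}k(U)\big].$$
Since $k$ is increasing and $\mathbb P(W\ge0)=\frac12$, the right side is at least $k(u)/2\ge1/(8\cosh^2u)$.

For the left side put $Y=X/H=2\cosh(u+W/2)\sinh(W/2)$. Then $|W|\le|Y|$ and $\cosh(u+W/2)\ge e^{-|W|/2}\cosh u$. Thus
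$$4\sinh^2(W/4)\le\sinh^2(W/2)\le\frac{Y^2e^{|Y|}}{4\cosh^2u}.$$
As $H>4$,
$$\mathbb E\,Y^2e^{|Y|}\le\frac4\pi\int_0^\infty\Big(\frac x4\Big)^2e^{-3x/4}dx=\frac{32}{27\pi}<\frac12 ,$$
which proves the required inequality.

*Case $r=0$.* On $\gamma\le-\frac12$, each function $\sqrt{-\gamma}\,e^{j\gamma}$ with $j\ge1$ is strictly increasing. By (7), so is $\gamma+\beta_0^2$. On $\gamma\ge-\frac12$, (7) gives
$$\beta_0(\gamma)\le\beta_0(-\tfrac12)\le\frac1{\sqrt2}+\frac{e^{-1/2}}{\sqrt\pi(1-e^{-1})}<1.3 .$$
The maximum of $e^{-U/2}/\cosh U$ is $3^{3/4}/2$, so (9) gives $-2\beta_0'<0.65$. The product is less than 1. ∎

**Proof of Theorem 2.** (a) We have $F_{r+1}-F_r=2\pi(\alpha-\beta_r)$ and $\beta_{-r-1}=-\beta_r$. So $\beta_r$ is strictly increasing on $\mathbb Z$, and $r$ is a maximizer exactly when $\beta_{r-1}\le\alpha\le\beta_r$.

For such an $r$ we have $r\geq0$, and Lemma 9 gives $y_{r-1}<\alpha<y_{r+1}$, with no lower bound if $r=0$. By Lemma 8 and its proof, the integrand with sign $(-1)^r$ has no singularity, and its integral is $F_r$. This persists for nearby $L$, so the second $L$-derivative is $G_r''(\gamma)>0$.

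Conversely, Lemma 8 shows that each $\mathcal I_\pm$ equals some $F_r$ with $(-1)^r=\pm1$. The only exception is $\mathcal I_-$ for $\alpha<y_0$. It equals $-\sqrt\pi\operatorname{Li}_{3/2}(e^\gamma)<0<F_0$, so it is not dominant.

(b) For $r\ge0$, the sign of $\alpha-\beta_r(\gamma)$ is the sign of $L-\gamma-\beta_r(\gamma)^2$. By Lemma 9 it is always negative if $L\le0$. If $L>0$, it changes exactly once as $\alpha$ increases, from negative to positive.

For $L>0$ we have $\alpha=y_s(\gamma)$ with $s=2\alpha\sqrt L/\pi$. The bounds $y_r<\beta_r<y_{r+1}$ therefore place the change in $r<s<r+1$. At that point $\mathcal F$ passes from the analytic function $F_r(\alpha,L-\alpha^2)$ to a different analytic function, so it is nonanalytic there. Elsewhere it is analytic.

(c) By Jensen's formula, the mean of $I(\gamma+i\varphi,\alpha)$ over $\varphi$ is $\int(L-x^2)_+dx=\frac43L^{3/2}$.

Let $\varphi\notin\pi\mathbb Z$, and define $\psi_r\in(-\pi,\pi)\setminus\{0\}$ by $\psi_r\equiv\varphi-\pi(r+1)\pmod{2\pi}$. Since $|\psi_r|+|\psi_{r+1}|=\pi$, the corresponding intervals in Lemma 8(ii) cover $[0,\infty)$. So for some $r$,
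$$I(\gamma+i\varphi,\alpha)=\operatorname{Re}G_r(\gamma+i\psi_r)+2\pi r\alpha<F_r\le\mathcal F,$$
by Lemma 8(i). Averaging over $\varphi$ finishes the proof. ∎

## 5. Proof of Theorem 1

Fix $r$. We first prove that, uniformly for $|\psi|\le\pi/2$,
$$|Z_r(\psi)|=(1+o(1))\exp\big(M\operatorname{Re}G_r(\gamma+i\psi)+2\pi Mr\alpha_1\big).\tag{10}$$
By (1), at fixed $\gamma$ the quantity $e^{-2\pi Mr\alpha}Z_r(\psi)$ does not depend on $\alpha$. We may therefore assume that $\alpha=\operatorname{sgn}(r)\,y_{|r|}(\gamma)$, with $\alpha=0$ if $r=0$.

Take $\varphi=\psi+\pi(r+1)$ and $\lambda_0(\zeta)=e^{\gamma+i\varphi+\zeta^2}$. The zeros of $1-\lambda_0$ were located in the proof of Lemma 8. Exactly $2|r|$ of them lie in $|\operatorname{Re}\zeta|<|\alpha|$, and $1-\lambda_0$ is bounded away from zero on a strip of fixed width around $\operatorname{Re}\zeta=\alpha$. By evenness, its winding number along that line is $r$.

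By (4) and (5), $\lambda-\lambda_0\to0$ uniformly on the strip. So the strip contains no root, and $\nu=r$. Lemma 7 gives $S\le Ce^{-M/C}$. Then (2) and (3) give $|Z_r(\psi)|=(1+o(1))e^J$.

For $|x|\le T^{1/10}$, (4) gives $\lambda=\lambda_0\big(1+\delta\zeta^3+O((1+|\zeta|^6)/T)\big)$. For larger $|x|$, both $\lambda$ and $\lambda_0$ are $O(e^{-x^2/C})$. Hence
$$\frac JM=I(\gamma+i\varphi,\alpha)+\delta\operatorname{Re}\int_{\mathbb R}\frac{\zeta^3\lambda_0}{\lambda_0-1}\,dx+O(1/T),\qquad\zeta=\alpha+ix .$$
The last integrand is odd in $\zeta$. Its residue at a zero $\zeta_j$ of $1-\lambda_0$ is $\zeta_j^2/2$, which has real part $-\gamma/2$. This includes a double zero at the origin, where $\gamma=0$ and the singularity is removable. Comparing the lines $\operatorname{Re}\zeta=\pm\alpha$ shows that the real part of the integral is $-\pi r\gamma$. Since $\alpha_1=\alpha-\delta\gamma/2$ and $M/T\to0$, Lemma 8(ii) gives (10).

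For $\pi/2\le|\psi|\le\pi$, (3) and Lemma 7 still give $|Z_r(\psi)|\le Ce^J$. The integrand of $J/M$ is bounded above by $Ce^{-x^2/C}$. Fatou's lemma, applied along subsequences on which $(\gamma,\psi)$ converges, gives $J/M\le I(\gamma+i\varphi,\alpha)+o(1)$ uniformly. Lemma 8 bounds $I$ by $F_r-(1-\cos\psi)G_r''$, and this bound extends to $|\psi|=\pi$ by continuity. Together with (10) and Lemma 8(i), this proves
$$|Z_r(\psi)|/Z_r\le Ce^{-M\psi^2/C}\qquad(|\psi|\le\pi).\tag{11}$$
The left side does not depend on $\alpha$. We now return to general bounded $\alpha$.

(a) The formula for $Z_r$ is (10) at $\psi=0$. Applying (6) at $\alpha\pm1$ and using (1) gives $Z_j\le Ce^{CM-2\pi M|j|}$ for all $j$. Also $F_j\le C-2\pi|j|$, because $\beta_j\to\pm\infty$ as $j\to\pm\infty$. Both $Z$ and $\sum_je^{MF_j}$ are at least 1. So in both sums the terms outside a fixed finite range have exponentially small total, and the formula for $Z$ follows.

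(b) This follows from (a), the tail bound just proved, and $F_{r+1}-F_r=2\pi(\alpha_1-\beta_r)$.

(c) By (1) and (a), for bounded $t$,
$$\mathbb E\big[e^{t(K+\tau r)}\mid R=r\big]=(1+o(1))\exp\big(MG_r(\gamma+t)-MG_r(\gamma)-\pi r\delta Mt\big).$$
Take $t=x/\varsigma$ and note that $\delta M=O(1)$. The moment generating function of $(K-\mu)/\varsigma$ then tends to $e^{x^2/2}$ for every real $x$. So its moments and its characteristic function converge to the Gaussian ones. By (11), dominated convergence applies in the Fourier inversion formula. This gives the local limit theorem.

(d) Apply (11) at the nonzero multiples of $2\pi/r$ in $[-\pi,\pi]$. It shows that $K$ is asymptotically uniform modulo $|r|$. The number of loops is $\gcd(K,r)$. ∎

## 6. The critical point

Let $b+c=1$, and write $J_\sigma$ for $J$ when $e^{i\varphi}=\sigma=\pm1$. On the circle $|s|=b$ we have $|\lambda|\le1$, so we may expand the logarithm in $J$. The coefficient of $s^{kP}$ in $(1-s)^{-kQ}$ is $\frac QT\binom{kT}{kP}$. With Stirling's formula this gives
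$$J_\sigma=-\sum_{k\ge1}\frac V{kT}\binom{kT}{kP}(\sigma b^Pc^Q)^k=-\sqrt\pi M\operatorname{Li}_{3/2}(\sigma e^\gamma)+O(Me^\gamma/T).\tag{12}$$
The error is $o(1)$, and $J_+\le\min(0,J_-)$.

### Proof of Theorem 3

By (3) and Lemma 7, $e^{J_-}\le Z\le Ce^{J_-}$. This proves the estimate for $\log Z$.

Write $D_{\sigma\sigma'}$ for $D$ at $e^{i\varphi}=\sigma$, $\eta=\sigma'$. Checking the four parities of $(K,R)$ gives Kasteleyn's formula
$$2Z=-D_{++}+D_{+-}+D_{-+}+D_{--}.$$
Here $D_{++}=0$, because it has the factor $1-b-c$. For each choice of signs, $\det(1-t(z_1S_1+z_2S_2))$ is real by the cycle expansion. It is nonzero for $0\le t<1$, because $|z_1|+|z_2|=1$. Hence $D_{\sigma\sigma'}\ge0$, and Lemma 6 gives
$$D_{\sigma\sigma'}=e^{J_\sigma}\prod_{|s|<b}|1-\sigma'\eta_s|\prod_{|s|\ge b}|1-\sigma'/\eta_s|.\tag{13}$$
It suffices to prove $D_{\sigma\sigma'}-\Delta_{\sigma\sigma'}=o(e^{J_-})$ for the three relevant pairs of signs. By (12), we only need to compare the products.

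Both products are bounded and have uniformly small tails. For (13) this is Lemma 7. For $\Delta$ it follows from admissibility, from $\alpha_2=(1+o(1))\alpha$, and from the elementary bound
$$\operatorname{Re}\omega_j-|\alpha_2|\ge\frac{|j|^{1/2}}{C(1+|\alpha_2|)^3}.\tag{14}$$
(For $j\neq0$, the left side is of order $j^2/|\alpha_2|^3$ if $|j|\le\alpha_2^2$, and of order $|j|^{1/2}$ otherwise.)

A root at bounded distance satisfies $h(\zeta)-h(\alpha)=\pi ij$ for an integer $j$ with $(-1)^j=\sigma$. The definition of $\eta_s$ then gives
$$\eta_s=\exp\big(2\pi M(\zeta-\alpha)-\pi ij\tau\big).$$
The factors of $\Delta$ are obtained from those of (13) by replacing $\zeta-\alpha$ with $\pm\omega_j-\alpha_2$. After passing to a subsequence, one of three cases holds.

*Case 1: $M$ and $\alpha$ converge to finite limits.* By (5), the roots within distance $U/M$ lie in a bounded set of $\zeta$. Also $h(\zeta)\to\zeta^2$ locally uniformly. By Hurwitz's theorem, the roots in bounded sets match the points $\pm\omega_j$ up to $o(1)$, with multiplicity. So the two products differ by $o(1)$.

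*Case 2: $|\alpha|\to\infty$ and $M\asymp|\alpha|^3$.* Write $\zeta=\alpha+z/(2\alpha_2)$. By (5), a root within distance $U/M$ has $(\operatorname{Im}\zeta)^2\le C|\alpha|U/M$, so $z$ is bounded. For bounded $z$,
$$h(\zeta)-h(\alpha)=z+(1+o(1))\frac{z^2}{4\alpha_2^2}.$$
By Rouché's theorem, each fixed $j$ gives exactly one root with bounded $z$, and
$$z=\pi ij+\frac{\pi^2j^2}{4\alpha_2^2}+o(\alpha^{-2}).$$
The number $2\alpha_2(\operatorname{sgn}(\alpha)\omega_j-\alpha_2)$ has the same expansion. So the replacement changes $M(\zeta-\alpha)$ by $o(M/|\alpha|^3)=o(1)$. The factors of $\Delta$ that come from $-\operatorname{sgn}(\alpha)\omega_j$ have product $1+o(1)$, since $M|\alpha|\to\infty$. Again the products differ by $o(1)$.

*Case 3: $M/(1+|\alpha|)^3\to\infty$.* Use Lemma 7 and (14). For $\sigma=-1$, both products tend to 1. For $(\sigma,\sigma')=(+,-)$ and $|\alpha|\ge1$, both tend to 2. For $|\alpha|\le1$ we have $J_-\to\infty$, while $D_{+-}$ and $\Delta_{+-}$ are bounded. ∎

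### Proof of Corollary 4

The lower bound on $Z$ is the argument of [HK]. Let each vertex independently point east or north with probabilities $b$ and $c$. The weight of a configuration is the probability that all its loops are cycles of this map. There is always a cycle, so $Z=\mathbb E\,2^{\#\text{cycles}}\ge2$.

By (6), $Z$ is bounded, and it remains bounded after any fixed change of $\alpha$ and $\gamma$. By (1), all exponential moments of $K$ and $R$ are bounded. This controls the number of loops, which is at most $|K|+|R|$. It also controls their total length, which is at most $CT(|K|+|R|)$. Here $T\asymp V^{2/3}\asymp n^{4/3}$.

Now consider a loop of length $t\le\varepsilon T$, with $\varepsilon$ small, and displacement $(x,t-x)=k(P,Q)+r(P',Q')$. Then $r\ne0$, and each $r$ allows at most one $k$. We have $|x-tP/T|=|r|V/T\asymp|r|\sqrt T$ and $|b-P/T|\le C/\sqrt T$. Hence $|x-bt|\ge|r|\sqrt T/C$.

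A given loop is present with probability at most its weight. The expected number of loops with this displacement is therefore at most
$$\frac Vt\binom txb^xc^{t-x}\le C(T/t)^{3/2}e^{-r^2T/(Ct)} .$$
The sum over $r\ne0$ tends to zero with $\varepsilon$, uniformly in $n$. This proves the lower bound on lengths.

For the Fibonacci torus write $N=3k+\iota$ and take $(p,q)=(f_{k+1},f_k)$. The identities of d'Ocagne and Cassini give
$$Q-P=(-1)^{k+1}f_{N-k},\qquad q'\equiv(-1)^{k+1}f_{k-1}\pmod q .$$
Since $f_j\sim g^j/\sqrt5$, the parameters converge to the stated values, up to the changes $(\alpha_2,\tau)\mapsto(-\alpha_2,-\tau)$ and $\tau\mapsto\tau+1$. The first change fixes each $\Delta_{\sigma\sigma'}$. The second fixes $\Delta_{+-}$ and exchanges $\Delta_{-+}$ with $\Delta_{--}$. Now apply Theorem 3. ∎

### Proof of Theorem 5

Here $\nu=0$, since $|\lambda|<1$ just to the left of $\operatorname{Re}\zeta=\alpha$. Put $\epsilon=C\exp(-M^{1/4}/C)$. Lemmas 6 and 7 give constants $\chi,\chi'$ of modulus one with
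$$\|D(\pi,\cdot)-\chi e^{J_-}\|\le\epsilon e^{J_-},\qquad\|D(0,\cdot)-\chi'e^{J_+}(1-\eta)\|\le\epsilon e^{J_+}.$$
By (2),
$$Z_0\sim e^{J_-},\qquad Z_1\sim e^{J_+},\qquad\mathbb P(R\notin\{0,1\})\le C\epsilon .\tag{15}$$
The last event contributes $o(1)$ to $\mathbb EN_c$, since $N_c\le V=O(M^4)$.

By (12), $J_\mp=\pm\theta\,(1+O(e^\gamma+1/T))$. This equals $\pm\theta+o(1)$ when $\theta\le M^{1/3}$, which proves the claim about $Z$.

To find the conditional means, we apply (15) also at nearby critical parameters $(\alpha',\gamma')$, where $\gamma'=-h(\alpha')$.

First take $\gamma'=\gamma+t$ with $t$ fixed. By (1),
$$\log\mathbb E[e^{tK}\mid R=0]=\theta(e^t-1)+o(1+\theta).$$
Jensen's inequality, for small $t$ of both signs, gives $\mathbb E[N_c/Q\mid R=0]=\theta+o(1+\theta)$.

Next take $\alpha'=\alpha-t/(2\pi M)$ with $t=\pm1$, so that $\gamma'-\gamma\sim t\alpha/(\pi M)$. By (12), $J_+$ changes by $O(\alpha e^\gamma)+o(1)=o(1)$. So (1) and (15) give
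$$\mathbb E\big[e^{(\gamma'-\gamma)N_c/Q}\mid R=1\big]\to e^t .$$
Jensen's inequality for the two signs gives $\mathbb E[N_c/Q\mid R=1]\sim\pi M/\alpha$.

If $\theta\le M^{1/3}$, then $\mathbb P(R=1)\sim(1+e^{2\theta})^{-1}$. If $\theta>M^{1/3}$, both the contribution of $R=1$ and the second term of the claimed formula are $o(1)$.

Finally, pass to a subsequence on which $\theta$ either tends to infinity or stays bounded. In the first case, $R=0$ contributes $(1+o(1))\theta$ to $\mathbb EN_c/Q$. In the second, it contributes $O(1)$, while the contribution of $R=1$ tends to infinity. The formula holds in both cases. ∎
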